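\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsopn,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Generalized normal homogeneous inner metrics]
{Generalized normal homogeneous inner metrics on spheres, projective spaces, and other homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestovski\u\i\ and Nikonorov classified the generalized normal homogeneous ($\delta$-homogeneous) Riemannian metrics on spheres and projective spaces. We classify all $\delta$-homogeneous inner metrics on these spaces, with no smoothness assumption. More generally, we parametrize the $\delta$-homogeneous inner metrics on arbitrary manifolds, compact or not, by convex monotone functions on polyhedral cones. We prove that for all locally compact inner metric spaces the maximum of displacement in the definition of $\delta$-homogeneity can be replaced by a local maximum. Finally, we classify the reversible normal homogeneous Finsler metrics on spheres and projective spaces. As a consequence, four of the five non-normal Riemannian families of Berestovski\u\i\ and Nikonorov are not quotients of any strictly convex bi-invariant Finsler metric.

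\vspace{2mm}\noindent Key words and phrases: generalized normal homogeneous spaces, Hopf fibrations, inner metrics, Killing vector fields, moment maps, normal homogeneous Finsler spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The class of $\delta$-homogeneous, or generalized normal homogeneous, spaces was introduced in \cite{BP} and studied for Riemannian manifolds in \cite{BerNik, BNN, BN}.

Let $(M,\rho)$ be a locally compact space with an inner (length) metric, and let $G$ be a closed group of its isometries. The \textit{displacement} of $g\in G$ is the function $z\mapsto\rho(z,g(z))$. The space is \textit{$G$-$\delta$-homogeneous} if any point $x$ can be moved to any point $y$ by an element of $G$ whose displacement attains its maximum at $x$. We call it \textit{weakly $G$-$\delta$-homogeneous} if any point $x$ can be moved to any sufficiently close point $y$ by an element of $G$ whose displacement has a \textit{local} maximum at $x$. The neighborhood on which the displacement is maximal may depend on $y$ arbitrarily. We omit $G$ when it is the full isometry group.

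Berestovski\u\i\ and Nikonorov \cite{BN} found all $\delta$-homogeneous Riemannian metrics on spheres and projective spaces. Up to homothety, these are obtained from the canonical metrics by multiplying the metric tensor on the fibers of a Hopf fibration by a number $t$ from a certain interval. The resulting metrics are denoted by $\xi_t$, $\mu_t$, $\psi_t$, $\nu_t$ for the fibrations
\begin{equation}\label{hopf}
S^{2n+1}\to\mathbb{C}P^n,\quad S^{4n+3}\to\mathbb{H}P^n,\quad S^{15}\to S^8,\quad \mathbb{C}P^{2n+1}\to\mathbb{H}P^n
\end{equation}
respectively. There is also a family $\mu_{t,s}$ on $S^{4n+3}$, in which one vertical direction has the factor $s$ instead of $t$.

For smooth Finsler metrics, Xu and Deng \cite{XD} introduced normal homogeneity. Xu and Zhang \cite{XZ} proved that the smooth $\delta$-homogeneous metrics are the $C^0$-limits of normal ones, and found the coset spaces carrying such metrics of positive curvature. On spheres, classifications are known for the larger class of geodesic orbit Finsler metrics \cite{Xu} and for the smaller class of Clifford-Wolf homogeneous ones \cite{XD2}. For Riemannian geodesic orbit metrics with a simple transitive group see the recent preprint \cite{CCYZ}.

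In this paper we remove from the classification in \cite{BN} both the assumption that the metric is Riemannian and the assumption that the maximum of displacement is global. By a \textit{Finsler metric} on $M=G/H$ we mean an invariant family $F$ of symmetric norms, not necessarily smooth or strictly convex. It is determined by its unit ball $D\subset T_oM$ at $o=eH$, or by the dual norm $F^*$, which is the support function of $D$.

Table 1 lists, up to finite kernels, the transitive actions of compact connected Lie groups on spheres and projective spaces \cite{On, Zil}. A real projective space is assigned to the line of the covering sphere. In lines 2--8, let $V\subset T_oM$ be the tangent space to the fiber of (\ref{hopf}). Let $E$ and $E_V$ be the unit balls of the canonical metric in $T_oM$ and $V$. In line 8, $\mathbf{i}\in V$ is the unit vector tangent to the orbit of the factor $U(1)$. We call the following Minkowski sums \textit{blocks}, where $R\geq0$:
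$$
\begin{array}{lll}
RE & &\mbox{in line 1},\\
RE+\beta E_V, & 0\leq\beta\leq\kappa R, &\mbox{in lines 2--7},\\
RE+\beta E_V+\gamma\mathbf{i},\quad & 0\leq\beta\leq R,\ \gamma\in\mathbb{R},\quad &\mbox{in line 8}.
\end{array}
$$
If $\kappa=\infty$, then $\beta\geq0$ is arbitrary and $\kappa/(1+\kappa)$ means $1$. For a covector at $o$, we denote by $r$ its canonical length and by $m$ the length of its vertical part.

\renewcommand{\arraystretch}{1.4}
\begin{table}[ht]
{\bf Table 1. Transitive actions and the constant $\kappa$}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
&$M$&$G$&$\kappa$&Riemannian case \cite{BN}\\
\hline\hline
1&$S^n$, $S^6$, $S^7$, $S^3$&$SO(n+1)$, $G_2$, $Spin(7)$, $SU(2)$&&canonical\\
&$\mathbb{C}P^n$, $\mathbb{H}P^n$, $\mathbb{C}aP^2$&$SU(n+1)$, $Sp(n+1)$, $F_4$&&\\
\hline
2&$S^{2n+1}$, $n\geq2$&$SU(n+1)$&$\frac{n-1}{n+1}$&$\frac{n+1}{2n}\leq t\leq1$\\
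\hline
3&$S^{2n+1}$, $n\geq1$&$U(n+1)$&$\infty$&$0<t\leq1$\\
\hline
4&$S^{4n+3}$, $n\geq1$&$Sp(n+1)$&$1$&$\frac12\leq t\leq1$\\
\hline
5&$S^{4n+3}$, $n\geq1$&$Sp(n+1)Sp(1)$&$\infty$&$0<t\leq1$\\
\hline
6&$S^{15}$&$Spin(9)$&$3$&$\frac14\leq t\leq1$\\
\hline
7&$\mathbb{C}P^{2n+1}$, $n\geq1$&$Sp(n+1)$&$1$&$\frac12\leq t\leq1$\\
\hline
8&$S^{4n+3}$, $n\geq1$&$Sp(n+1)U(1)$&$1$&$\frac12\leq t\leq1$, $0<s\leq t$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}\label{spheres}
A weakly $\delta$-homogeneous inner metric space homeomorphic to a sphere or a projective space is $G$-$\delta$-homogeneous for one of the actions in Table~1. For each of these actions, the $G$-$\delta$-homogeneous inner metrics are exactly the Finsler metrics whose unit ball is a union of blocks.

In lines 2--7 these metrics correspond bijectively, by the formula $F^*=r\,\varphi(m/r)$, to the continuous convex nondecreasing functions $\varphi:[0,1]\to(0,\infty)$ with
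\begin{equation}\label{slope}
\varphi'(1)\leq\frac{\kappa}{1+\kappa}\,\varphi(1).
\end{equation}
\end{theorem}

The classification in \cite{BN} is the case when $D$ is an ellipsoid (Remark \ref{riem}). We deduce Theorem \ref{spheres} from two results which hold in general.

\begin{theorem}\label{local}
Every weakly $G$-$\delta$-homogeneous locally compact inner metric space $M$ is $G$-$\delta$-homogeneous. If $M$ is a topological manifold, then it is $\delta$-homogeneous with respect to a closed subgroup $\mathbb{R}^k\times K\subset G$, where $K$ is a compact connected Lie group. In general, $M$ is the inverse limit of a sequence of such manifolds, which are its quotients by compact normal subgroups of $G$.
\end{theorem}

To our knowledge the first assertion is new even for Riemannian manifolds. The reduction to close points $x,y$, with global maxima, is proved in \cite{BerNik}. For smooth $\delta$-homogeneous Finsler metrics, the existence of a suitable group with compact Lie algebra is proved in \cite{XZ}.

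Now let $G=\mathbb{R}^k\times K$ act effectively on $M=G/H$, where $H$ is compact. Fix an $\Ad(G)$-invariant inner product $\la\cdot,\cdot\ra$ on $\mf g$, and identify $T_oM$ and $T_o^*M$ with $\mf p=\mf h^\perp$. Let $\mf t_+$ be a closed Weyl chamber in a maximal abelian subalgebra $\mf t\subset\mf g$, and let $X^+$ be the point where the orbit $\Ad(G)X$ meets $\mf t_+$. The \textit{moment cone}
$$
\Delta=\{\zeta^+\,|\,\zeta\in\mf p\}
$$
is convex and polyhedral \cite{Sj}. We write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is a nonnegative combination of positive roots, that is, if $\la X,\lambda\ra\leq\la X,\lambda'\ra$ for all $X\in\mf t_+$.

\begin{theorem}\label{cone}
All $G$-$\delta$-homogeneous inner metrics on $G/H$ are Finsler. The formula $F^*(\zeta)=f(\zeta^+)$ gives a bijection between these metrics and the continuous positively homogeneous functions $f$ on $\Delta$, positive outside $0$, such that

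1) $f$ is convex;

2) $f(\lambda)\leq f(\lambda')$ whenever $\lambda\preceq\lambda'$;

3) $f((-\lambda)^+)=f(\lambda)$.
\end{theorem}

Moment maps were applied to Riemannian geodesic orbit spaces by Jovanovi\'c \cite{Jov}. Here the passage from local to global maxima rests on their convexity and connectedness properties \cite{Sj, Kn}.

Our last goal is to decide which metrics in Theorem \ref{spheres} are normal in the sense of \cite{XD}. Theorem \ref{normal} gives the complete answer. Xu and Zhang \cite{XZ} showed that the two classes differ for the fixed group $U(2)$. The following consequence, which sharpens \cite[Theorem 1]{BN}, shows that they differ even if the group may be chosen freely.

\begin{theorem}\label{families}
The spheres $(S^{2n+1},\xi_t)$, $0<t<1$, are $U(n+1)$-normal in the Finsler sense. None of the $\delta$-homogeneous Riemannian manifolds
$$
(S^{4n+3},\mu_t),\quad (S^{4n+3},\mu_{t,s}),\quad (\mathbb{C}P^{2n+1},\nu_t),\qquad \tfrac12<t<1,\ \ 0<s<t,
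$$
where $n\geq1$, and $(S^{15},\psi_t)$, $\frac14<t<1$, is a coset space, with the quotient metric, of a Lie group with a strictly convex bi-invariant Finsler metric.
\end{theorem}

The paper is organized as follows. Section 1 collects facts on homogeneous inner metrics. In Section 2 we obtain Killing vector fields from local maxima of displacement and reduce the problem to compact Lie algebras. Theorems \ref{local} and \ref{cone} are proved in Section 3, and Theorem \ref{spheres} in Section 4. Section 5 deals with normal homogeneous Finsler metrics.

\section{Homogeneous manifolds with inner metrics}

Let $G$ be a closed transitive group of isometries of a locally compact inner metric space $(M,\rho)$. Then the closed balls $B(x,\tau)$ are compact, $G$ is locally compact and acts properly, and $M=G/H$ with $H$ compact. If $M$ is a topological manifold, then $G$ is a Lie group \cite{MZ, Ber}. Note that a weakly $G$-$\delta$-homogeneous space is $G$-homogeneous, since it is connected and the orbits are open.

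Until the proof of Theorem \ref{local} we assume that $G$ is a Lie group. It preserves a Riemannian metric, so the isotropy representation is faithful. We write $X(x)$ for the value at $x$ of the Killing vector field defined by $X\in\mf g$, and we regard covectors at $o$ as linear forms on $\mf g$ vanishing on $\mf h$.

By Berestovski\u\i's theorem \cite{Ber}, $\rho$ is a Carnot-Carath\'eodory-Finsler metric. This means that there is an invariant family of centrally symmetric compact convex sets $D_x\subset T_xM$, spanning a bracket generating distribution, such that $\rho(x,y)$ is the least time needed to go from $x$ to $y$ along a Lipschitz curve with velocities in these sets. Put $D=D_o$. The bracket generating property implies that
\begin{equation}\label{gen}
\mbox{the only subalgebra } \mf l\supset\mf h \mbox{ of } \mf g \mbox{ with } D\subset\mf l(o) \mbox{ is } \mf l=\mf g.
\end{equation}
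The support function $F^*$ of $D$ is a priori only a seminorm. The metric is Finsler if $D$ spans $T_oM$.

Identify a neighborhood of $o$ with a neighborhood of $0$ in $T_oM$ by a chart whose differential at $o$ is the identity. Then
\begin{equation}\label{blowup}
\tau^{-1}B(o,\tau)\to D\quad\mbox{as}\quad\tau\to0
\end{equation}
in the Hausdorff metric. Indeed, the velocities of an admissible curve issuing from $o$ stay for a short time in an arbitrarily small convex neighborhood of $D$. On the other hand, $\exp(\tau Y)o\in B(o,\tau)$ whenever $Y(o)\in D$.

The next statement is the sufficiency part of the convex body criterion \cite[Theorem~8]{BerNik} (see also \cite{XZ}), in the generality that we need.

\begin{prop}\label{body}
Let $\mathcal B=\{X\in\mf g\,|\,X(x)\in D_x\mbox{ for all }x\in M\}$. If $\mathcal B(o)=D$, then $\rho$ is Finsler and $G$-$\delta$-homogeneous.
\end{prop}

\begin{proof}
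The set $\mathcal B$ is closed, convex, symmetric and contains no line, so it is compact. It is $\Ad(G)$-invariant, so it spans an ideal $\mf b$. By (\ref{gen}), $\mf b+\mf h=\mf g$. Hence $D$ spans $T_oM$.

Let $c:[0,l]\to M$ be a shortest curve from $x$ to $y$, parametrized by arclength. Since $\mathcal B(z)=D_z$ for all $z$, we can choose measurably $X_s\in\mathcal B$ with $X_s(c(s))=c'(s)$, for instance the element of least Euclidean norm. The flow $g_s\in G$ of this time-dependent field satisfies $g_s(x)=c(s)$ and moves every point with speed at most $1$. Thus $g_l(x)=y$, and the displacement of $g_l$ nowhere exceeds $l=\rho(x,y)$.
\end{proof}

\section{Local maxima of displacement and Killing vector fields}

We cannot pass directly to the limit $y\to x$ in the definition of weak $\delta$-homogeneity, because the neighborhoods may shrink too fast. Nor can we differentiate $\rho$. We therefore touch small balls by smooth test functions, as is done in the theory of viscosity solutions.

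\begin{definition}
The group $G$ has \textit{property} (A) if the following holds. Let $w\in D$, let $q$ be a smooth function near $w$ in $T_oM$ whose Hessian $Q$ at $w$ is positive definite, and let $q|_D$ have a local maximum at $w$. Put $\zeta=dq_w$. Then there is $X\in\mf g$ such that $X(o)=w$ and, for all $Y\in\mf g$,
\begin{equation}\label{A}
\zeta([Y,X])=0,\qquad \zeta([Y,[Y,X]])+Q\bigl([Y,X](o),[Y,X](o)\bigr)\leq0.
\end{equation}
\end{definition}

When $q$ is a Riemannian metric tensor, (\ref{A}) is the pair of necessary conditions for $\delta$-vectors found in \cite{BerNik}.

\begin{prop}\label{killing}
If $M$ is weakly $G$-$\delta$-homogeneous, then $G$ has property {\rm(A)}.
\end{prop}

\begin{proof}
Subtracting $|\cdot-w|^4$ from $q$, we may assume that the local maximum is strict. By (\ref{blowup}), there are points $y_\tau\in B(o,\tau)$ such that $y_\tau/\tau\to w$ and the restriction of $q$ to $\tau^{-1}B(o,\tau)$ has a local maximum at $y_\tau/\tau$. Choose $g_\tau\in G$ with $g_\tau(o)=y_\tau$ whose displacement has a local maximum at $o$.

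For $Y\in\mf g$ and $g\in G$ with $g(o)$ in the chart, let $a_Y(g)$ and $b_Y(g)$ be the first and second derivatives at $s=0$ of the curve
$$
c(s)=\exp(sY)\,g\exp(-sY)\,o.
$$
The distance $\rho(o,c(s))$ is the displacement of $g$ at $\exp(-sY)o$. Hence for $g=g_\tau$ the curve stays in $B(o,\tau)$ for small $|s|$, and $q(c(s)/\tau)$ has a local maximum at $s=0$. With the derivatives of $q$ taken at $y_\tau/\tau$, we get
\begin{equation}\label{finite}
dq(a_Y(g_\tau))=0,\qquad \Hess q\bigl(a_Y(g_\tau),a_Y(g_\tau)\bigr)+\tau\,dq(b_Y(g_\tau))\leq0.
\end{equation}
In particular, with a constant $C$ independent of small $\tau$,
\begin{equation}\label{est}
|a_Y(g_\tau)|^2\leq C\tau\,|b_Y(g_\tau)|.
\end{equation}

The elements $g_\tau$ stay in a compact set. Any limit point $h$ as $\tau\to0$ lies in $H$, and by (\ref{est}) it satisfies $0=a_Y(h)=Y(o)-dh(Y(o))$ for all $Y$. Hence $h=e$. So $g_\tau=\exp X_\tau$ with $X_\tau\to0$. Up to terms $O(|X_\tau|^2)$, the vectors $y_\tau$, $a_Y(g_\tau)$, $b_Y(g_\tau)$ are equal to
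$$
X_\tau(o),\qquad [Y,X_\tau](o),\qquad [Y,[Y,X_\tau]](o)
$$
respectively. An element $X\in\mf g$ is determined by $X(o)$ and the vectors $[Y,X](o)$, where $Y$ runs through a basis, because the isotropy representation is faithful. Therefore (\ref{est}) gives $|X_\tau|\leq C'\bigl(\tau+\sqrt{\tau|X_\tau|}\,\bigr)$, so that $|X_\tau|=O(\tau)$.

Let $X$ be a limit point of $X_\tau/\tau$. Then $X(o)=w$. Dividing the two relations (\ref{finite}) by $\tau$ and $\tau^2$ and passing to the limit, we obtain (\ref{A}).
\end{proof}

\begin{prop}\label{reduction}
If $G$ has property {\rm(A)}, then so does some closed connected transitive subgroup with compact Lie algebra. Such a subgroup has the form $\mathbb{R}^k\times K$ with $K$ compact.
\end{prop}

\begin{proof}
The last statement is standard. For the first, replace $G$ by a closed connected transitive subgroup of least dimension with property (A). Let $\mf n$ be the nilradical and $\mf z\subset\mf n$ the center of $\mf g$. For $X\in\mf n\cap\mf h$ the operator $\ad X$ is both nilpotent and semisimple. So $X$ is central, and $X=0$ by effectiveness. Thus $\mf n\cap\mf h=0$.

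1) \textit{Every abelian ideal $\mf b$ is central.} For $Y\in\mf b$ we have $[Y,[Y,X]]=0$, so (\ref{A}) implies $[Y,X]\in\mf b\cap\mf h=0$. Thus all vectors $X$ provided by (A) lie in the centralizer $\mf c$ of $\mf b$, which is an ideal. If a covector $\zeta_0$ does not vanish on $D$, then for small $\eps>0$ a maximum point $w$ of $q=\zeta_0+\eps|\cdot|^2$ on $D$ satisfies $\zeta_0(w)>0$ and $w\in\mf c(o)$. Hence $D\subset\mf c(o)$, and $\mf c+\mf h=\mf g$ by (\ref{gen}). The identity component of the centralizer of $\mf b$ in $G$ is then closed, transitive, and has property (A). By minimality, $\mf c=\mf g$.

If $\mf n$ had nilpotency class at least three, the next to last nonzero term of its lower central series would be a noncentral abelian ideal. So the ideal $[\mf n,\mf n]$ is abelian, and $[\mf n,\mf n]\subset\mf z$.

2) \textit{The algebra $\mf g$ is reductive.} Let now $\mf c\supset\mf z$ be the centralizer of $\mf n$, and suppose that $\mf c+\mf h\neq\mf g$. By (\ref{gen}), some covector $\zeta_0$ vanishes on $\mf c$ but not on $D$. Let $P$ be the orthogonal projection of $T_oM$ with kernel $\mf z(o)$. Apply (A) at a maximum point $w$ of
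$$
q=\zeta_0+\eps|P(\cdot)|^2+\eps^2|\cdot|^2
$$
on $D$. For a unit vector $Y\in\mf n$ put $U=[Y,X](o)$. The vector $[Y,[Y,X]]$ lies in $\mf z$, where $dq_w=O(\eps^2)$. It depends only on the class of $[Y,X]$ in $\mf n/\mf z$, so its norm is $O(|PU|)$. Hence (\ref{A}) gives
$$
\eps|PU|^2+\eps^2|U|^2\leq C\eps^2|PU|.
$$
It follows that $|PU|=O(\eps)$, and then $|U|^2=O(\eps)$. Thus $\ad X|_{\mf n}\to0$ as $\eps\to0$, that is, $\dist(X,\mf c)\to0$. Therefore $\zeta_0(w)\to0$, which contradicts $\zeta_0(w)\to\max_D\zeta_0>0$.

So $\mf g=\mf c+\mf h$. For $Y\in\mf n$, the nilpotent operator $\ad Y|_{\mf n}$ equals a semisimple operator $\ad Z|_{\mf n}$ with $Z\in\mf h$, and therefore vanishes. By 1), $\mf n=\mf z$. The radical $\mf r$ satisfies $[\mf g,\mf r]\subset\mf n=\mf z$, so it is nilpotent and equals $\mf z$.

3) \textit{There is no noncompact simple ideal.} Let $\mf s$ be such an ideal, $B$ its Killing form, and $X_{\mf s}$ the $\mf s$-component of $X\in\mf g$. Choose a Cartan decomposition $\mf s=\mf k\oplus\mf m$ such that $\mf h$ projects into $\mf k$. By (\ref{gen}), there is $Z_0\in\mf m$ for which the covector $\zeta_0(X)=B(Z_0,X_{\mf s})$ does not vanish on $D$. Apply (A) at a maximum point $w$ of $q=\zeta_0+\eps|\cdot|^2$ on $D$, and write $\zeta|_{\mf s}=B(Z,\cdot)$. For small $\eps$ we have $\zeta_0(w)>0$, and $\ad Z$ has an eigenvalue with nonzero real part, since $Z$ is close to $Z_0$.

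Let $\mf s_+$ and $\mf s_-$ be the sums of the generalized eigenspaces of $\ad Z$ with positive and negative real parts. They are $B$-isotropic and generate a nonzero ideal, hence all of $\mf s$. By (\ref{A}), $[Z,X_{\mf s}]=0$, and the bilinear form
$$
\zeta([Y,[Y',X]])=B([Z,Y],[Y',X_{\mf s}]),\qquad Y,Y'\in\mf s,
$$
is symmetric and negative semidefinite. Since $\ad Z$ and $\ad X_{\mf s}$ preserve $\mf s_\pm$, this form vanishes on each of $\mf s_\pm$, so both subspaces lie in its kernel. Thus $[Y',X_{\mf s}]\in\mf s_\pm\cap\ker\ad Z=0$ for $Y'\in\mf s_\pm$. Hence $X_{\mf s}=0$, contrary to $\zeta_0(w)>0$.
\end{proof}

\section{Characterization by the moment cone}

Let $G=\mathbb{R}^k\times K$, and keep the notation of Theorem \ref{cone}. If $X,\zeta\in\mf t$ and $Y$ lies in the real root space of a root $\alpha$, then $\la\zeta,[Y,[Y,X]]\ra=-\alpha(\zeta)\alpha(X)|Y|^2$. This gives the following well known fact.

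\begin{lemma}\label{chamber}
If $[X,\zeta]=0$ and $\la\zeta,[Y,[Y,X]]\ra\leq0$ for all $Y\in\mf g$, then $X=\Ad(g)X^+$ and $\zeta=\Ad(g)\zeta^+$ for one and the same $g\in G$.
\end{lemma}

For $\lambda\in\mf t_+$ let $C(\lambda)$ be the convex hull of $\Ad(G)\lambda$. By Lemma \ref{chamber}, its support function is $X\mapsto\la X^+,\lambda\ra$. Therefore, for $\lambda,\lambda'\in\mf t_+$,
\begin{equation}\label{hull}
C(\lambda)+C(\lambda')=C(\lambda+\lambda'),\qquad \lambda\in C(\lambda')\iff\lambda\preceq\lambda'.
\end{equation}

The moment map of $T^*M=G\times_H\mf p$ is $J[g,\zeta]=\Ad(g)\zeta$. Put $\pi=J^+:T^*M\to\Delta$, and use the same letter for the restriction $\zeta\mapsto\zeta^+$ to $\mf p$. We rely on the following result.

\begin{theorem}[Theorems 2.2 and 4.2 in \cite{Kn}]\label{knop}
Let a compact connected Lie group act on a connected symplectic manifold with a proper moment map $J$. Then $J^+$ has convex image and connected fibers, and is open as a map onto its image.
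\end{theorem}

This applies to $T^*(K/H)$. Since $M=\mathbb{R}^k\times K/H$, the map $\pi$ has the same three properties.

Let $\mf a$ be the span of $\Delta$, and let $\Delta^\circ$ be the interior of $\Delta$ in $\mf a$. It lies in one open face $\sigma$ of $\mf t_+$. The set $\Ad(G)\sigma$ is a submanifold of $\mf g$, diffeomorphic to the product of an orbit and $\sigma$. Hence $\pi$ is smooth on the open set $\pi^{-1}(\Delta^\circ)$, and at points $\zeta\in\mf p$ of this set
\begin{equation}\label{kernel}
\ker d(\pi|_{\mf p})_\zeta\subset[\mf g,\zeta].
\end{equation}
We call a point of this set \textit{regular} if $d\pi$ maps onto $\mf a$ there. By $G$-invariance, it makes no difference whether $\pi$ is considered on $\mf p$ or on $T^*M$.

\begin{lemma}\label{regular}
Every fiber $\pi^{-1}(\lambda)$, $\lambda\in\Delta^\circ$, contains a regular point.
\end{lemma}

\begin{proof}
We may assume that $k=0$. Since all values of $\pi$ near $\lambda$ lie in $\sigma$, the symplectic cross-section theorem \cite[Theorem 26.7]{GS} shows that the preimage under $J$ of a neighborhood of $\lambda$ in $\sigma$ is a symplectic submanifold. The maximal torus acts on it with moment map $\pi$. By the local normal form (see \cite[Theorem~6.3]{Sj}), near a point of $J^{-1}(\lambda)$ with isotropy algebra $\mf t_0\subset\mf t$ this map is
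$$
\lambda+\nu+\sum_j|z_j|^2\beta_j.
$$
Here $\nu\in\mf t_0^\perp$ and $z_j\in\mathbb{C}$ are among the local coordinates, and $\beta_j\in\mf t_0$ are fixed. By Theorem \ref{knop}, the image of a small neighborhood is a neighborhood of $\lambda$ in $\mf a$. So the convex cone generated by the $\beta_j$ is a linear subspace, whose sum with $\mf t_0^\perp$ is $\mf a$. In particular, $\sum c_j\beta_j=0$ for some positive numbers $c_j$. A point with $\nu=0$ and $|z_j|^2=\eps c_j$ is regular and lies over $\lambda$.
\end{proof}

We say that a smooth function \textit{touches} another function \textit{from above} at a point if they are equal there and the first is not smaller than the second nearby. By Alexandrov's theorem on second differentiability, a convex function can be touched from above at almost every point.

\begin{lemma}\label{dual}
Let $G$ have property {\rm(A)}, and let $\Phi$ touch $F^*$ from above at $\zeta\in\mf p$. Let $A=\Hess\Phi(\zeta)+\eps\Id$, where $\eps>0$. Then there is $X\in\mf g$ such that $[X,\zeta]=0$, $X_{\mf p}=\nabla\Phi(\zeta)$, $\la X,\zeta\ra=F^*(\zeta)$, and
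\begin{equation}\label{second}
\tfrac12\la\zeta,[Y,[Y,X]]\ra+\la\eta,[Y,X]\ra\leq\tfrac12\la A\eta,\eta\ra\quad\mbox{for all }Y\in\mf g,\ \eta\in\mf p.
\end{equation}
\end{lemma}

\begin{proof}
Choose $w\in D$ with $\la w,\zeta\ra=F^*(\zeta)$. Since $\la w,\cdot\ra\leq F^*\leq\Phi$ near $\zeta$, we have $w=\nabla\Phi(\zeta)$, and $A$ is positive definite. If $\eta$ is small and $w+A\eta\in D$, then
$$
\la w+A\eta,\zeta+\eta\ra\leq F^*(\zeta+\eta)\leq\la w,\zeta+\eta\ra+\tfrac12\la A\eta,\eta\ra,
$$
so $\la A\eta,\zeta\ra+\frac12\la A\eta,\eta\ra\leq0$. This means that
$$
q(w')=\la\zeta,w'\ra+\tfrac12\la A^{-1}(w'-w),w'-w\ra
$$
has a local maximum on $D$ at $w$. Now apply (A) and the inequality $2\la\eta,U\ra\leq\la A\eta,\eta\ra+\la A^{-1}U,U\ra$ with $U=[Y,X]_{\mf p}$.
\end{proof}

\begin{prop}\label{necessary}
If $G$ has property {\rm(A)}, then $F^*(\zeta)=f(\zeta^+)$ for a continuous nonnegative positively homogeneous function $f$ on $\Delta$ satisfying conditions 1)--3) of Theorem \ref{cone}.
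\end{prop}

\begin{proof}
1) \textit{Existence of $f$.} By Lemma \ref{dual}, at almost every $\zeta$ we have $\nabla F^*(\zeta)=X_{\mf p}$ with $[X,\zeta]=0$. By (\ref{kernel}), the derivative of the Lipschitz function $F^*$ along $\ker d\pi$ vanishes almost everywhere in $\pi^{-1}(\Delta^\circ)$. So near a regular point $F^*$ depends only on $\pi$. Regard $F^*$ as an invariant function on $T^*M$. Since the fibers of $\pi$ are connected, $F^*$ is constant on the fiber over each regular value.

Regular values are dense in $\Delta$ by Sard's theorem, and $\pi$ is open. Hence any two points of an arbitrary fiber can be approximated by two points lying over one regular value. So $F^*$ is constant on all fibers, and $F^*=f\circ\pi$. The function $f$ is continuous because $\pi$ is open. Its homogeneity and condition 3) follow from the corresponding properties of $F^*$.

2) \textit{If $\phi$ touches $f$ from above at $\lambda\in\Delta^\circ$, then $\Hess\phi(\lambda)\geq0$, and $d\phi_\lambda$ is the restriction to $\mf a$ of the inner product with an element of $\mf t_+$.} By Lemma \ref{regular}, choose a regular point $\zeta\in\mf p$ over $\lambda$. Apply Lemma \ref{dual} to $\Phi=\phi\circ\pi$. By (\ref{second}) with $\eta=0$ and Lemma \ref{chamber}, we have $X=\Ad(g)X^+$ and $\zeta=\Ad(g)\lambda$.

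Let $\nu\in\mf a$. Since $\zeta$ is regular, there is a smooth curve $\eta(s)$ in $\mf p$, independent of $\eps$, with $\eta(0)=0$ and $(\zeta+\eta(s))^+=\lambda+s\nu$. We can write
$$
\zeta+\eta(s)=\Ad(\exp Y(s))\Ad(g)(\lambda+s\nu)
$$
with a smooth curve $Y(s)$, $Y(0)=0$. Using (\ref{second}), we find
\begin{align*}
\la X^+,\lambda+s\nu\ra&=\la\Ad(\exp Y)X,\zeta+\eta\ra\\
&=\la X,\zeta+\eta\ra+\la[Y,X],\eta\ra+\tfrac12\la[Y,[Y,X]],\zeta\ra+O(|s|^3)\\
&\leq\la X,\zeta+\eta\ra+\tfrac12\la A\eta,\eta\ra+O(|s|^3)\\
&=\phi(\lambda+s\nu)+\tfrac{\eps}{2}|\eta(s)|^2+O(|s|^3),
\end{align*}
with equality at $s=0$. Hence $d\phi_\lambda(\nu)=\la X^+,\nu\ra$ and $\Hess\phi(\nu,\nu)\geq-\eps|\eta'(0)|^2$. Let $\eps\to0$.

3) \textit{Convexity.} This is a standard argument, cf.\ \cite{ALL}. Suppose that $f$ is not convex on $\Delta^\circ$. Then for some affine function $\ell$, the difference $f-\ell$ is negative at the ends of a segment in $\Delta^\circ$ and positive at one of its points. Take affine coordinates $(x,y)$ in which the segment is $\{|x|\leq1,\ y=0\}$, and a thin closed cylinder around it. For small $\eps>0$ and large $C$, the function $f-\ell+\eps x^2-C|y|^2$ attains its maximum over the cylinder at an interior point. There $f$ is touched from above by $\ell-\eps x^2+C|y|^2+\mathrm{const}$, contrary to 2). So $f$ is convex on $\Delta^\circ$, and by continuity on $\Delta$.

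4) \textit{Monotonicity.} On $\Delta^\circ$ the convex homogeneous function $f$ is the supremum of its differentials at the dense set of points where it can be touched from above. By 2), these linear functions are monotone with respect to $\preceq$. Hence so is $f$ on $\Delta^\circ$. For $\lambda\preceq\lambda'$ in $\Delta$, add to both points a small element of $\Delta^\circ$ and pass to the limit.
\end{proof}

\begin{prop}\label{extension}
Let $f\geq0$ be a continuous positively homogeneous function on $\Delta$ satisfying conditions 1)--3) of Theorem \ref{cone}. Then $\zeta\mapsto f(\zeta^+)$ is the restriction to $\mf p$ of an $\Ad(G)$-invariant seminorm $N$ on $\mf g$. If it is the support function of $D$, then $\mathcal B(o)=D$.
\end{prop}

\begin{proof}
Put
$$
N(\eta)=\inf\{f(\lambda)\,|\,\lambda\in\Delta,\ \eta\in C(\lambda)\}.
$$
The orthogonal complement of $\Ad(G)\mf p$ is an ideal contained in $\mf h$, so it is zero. Thus every $\eta\in\mf g$ is a sum of elements of $\Ad(G)\mf p$, and $N$ is finite by (\ref{hull}) and the convexity of $\Delta$. It is invariant and positively homogeneous. It is subadditive by (\ref{hull}) and 1), and symmetric by 3). By (\ref{hull}) and 2), $N=f$ on $\Delta$.

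Let $w\in D$. By the Hahn-Banach theorem, there is $X\in\mf g$ with $X_{\mf p}=w$ and $\la X,\cdot\ra\leq N$. All vectors $\Ad(g)X$ satisfy the same inequality, so their $\mf p$-components lie in $D$. Hence $X\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
If $\rho$ is $G$-$\delta$-homogeneous, Propositions \ref{killing} and \ref{necessary} give the function $f$, which is clearly unique. By Propositions \ref{extension} and \ref{body} the metric is Finsler, so $f$ is positive outside $0$. Conversely, by the same two propositions, any function $f$ as in the theorem defines an invariant Finsler metric, and this metric is $G$-$\delta$-homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $M$ be a manifold. By Propositions \ref{killing} and \ref{reduction}, some closed transitive subgroup $\mathbb{R}^k\times K\subset G$ has property (A). By Propositions \ref{necessary}, \ref{extension} and \ref{body}, $M$ is $\delta$-homogeneous with respect to this subgroup.

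Consider the general case. Every open subgroup of $G$ is transitive, since $M$ is connected, and therefore has finite index, since $H$ is compact. So the group of components of $G$ is compact. By the Gleason-Yamabe theorem \cite{MZ}, there are compact normal subgroups $N_1\supset N_2\supset\cdots$ with trivial intersection such that all $G/N_i$ are Lie groups. All orbits of $N_i$ have the same diameter $d_i$, and $d_i\to0$. The orbit spaces $M_i=G/N_iH$ are manifolds with inner metrics $\rho_i$, and $M$ is their inverse limit.

Each $M_i$ is weakly $\delta$-homogeneous with respect to the Lie group induced by $G$. Indeed, lift two close points of $M_i$ to points $x,y\in M$ at the same distance. Choose $g\in G$ with $g(x)=y$ whose displacement has a local maximum at $x$. The projection $M\to M_i$ is open and does not increase distances, so the displacement of $g$ on $M_i$ has a local maximum at the image of $x$.

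Hence $M_i$ is $G$-$\delta$-homogeneous. For arbitrary $x,y\in M$ we obtain $g_i\in G$ such that
$$
\rho(g_i(x),y)\leq d_i,\qquad \rho(z,g_i(z))\leq\rho(x,y)+d_i\quad\mbox{for all }z\in M.
$$
A limit point of the $g_i$ moves $x$ to $y$ and has maximal displacement at $x$.
\end{proof}

\section{Spheres and projective spaces}\label{sph}

For $X\in\mf t_+$ let $D_X$ be the orthogonal projection of $C(X)$ to $\mf p$. Its support function is $\zeta\mapsto\la X,\zeta^+\ra$, and $X\in\mathcal B$ exactly when $D_X\subset D$. By the previous sections,
\begin{equation}\label{union}
\rho\mbox{ is $G$-$\delta$-homogeneous}\iff\mathcal B(o)=D\iff D\mbox{ is a union of sets }D_X.
\end{equation}
So we have to compute $\zeta^+$. Using the canonical metric, write a covector as $\zeta=v+u$, where $v\in V$ and $u\perp V$. Then $m=|v|$ and $r^2=m^2+|u|^2$. In lines 2, 3 and 8, let $v_1$ be the component of $v$ along $\mathbf i$.

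\begin{prop}\label{spectra}
In the standard coordinates on the Cartan subalgebra, $\zeta^+$ is as follows:
$$
\begin{array}{ll}
\bigl(\frac{v_1+r}2,0,\dots,0,\frac{v_1-r}2\bigr)&\mbox{in line 3, and modulo $(1,\dots,1)$ in line 2};\\
\bigl(\frac{r+m}2,\frac{r-m}2,0,\dots,0\bigr)&\mbox{in lines 4 and 7};\\
\bigl(\frac{r+m}2,\frac{r-m}2,0,\dots,0;\,m\bigr)&\mbox{in line 5};\\
\bigl(\frac{r+m}2,\frac{r-m}2,0,\dots,0;\,v_1\bigr)\quad&\mbox{in line 8};\\
(r,m,m,m)&\mbox{in line 6}.
\end{array}
$$
\end{prop}

\begin{proof}
Let $o=(1,0,\dots,0)^T$ in $\mathbb{C}^{n+1}$ or $\mathbb{H}^{n+1}$, so that $v$ is an imaginary scalar. With respect to $\operatorname{Re}\trace(XY^*)$, the linear form $X\mapsto(Xo,\zeta)$ on skew-Hermitian matrices is represented by
$$
\begin{pmatrix}v&-u^*/2\\ u/2&0\end{pmatrix}.
$$
After a conjugation we may assume that $u=(|u|,0,\dots,0)^T$ and $v=a\mathbf i$, where $a=v_1$ in the complex case and $a=m$ in the quaternionic case. The upper $(2\times2)$-block then has eigenvalues $\mathbf i(a\pm r)/2$, and all other entries vanish. This gives lines 2--4, since the Weyl group of $Sp(n+1)$ contains all changes of sign. Line 7 is obtained by taking $v\perp\mathbf i$. The factors $Sp(1)$ and $U(1)$ act by scalar multiplication, and with a suitable choice of sign the restriction of $\zeta$ to their Lie algebras is $v$, respectively $v_1$. This gives lines 5 and 8.

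In line 6, the algebra $\mf{spin}(9)$ is spanned by the products $P_iP_j$, $i\neq j$, of nine anticommuting symmetric involutions $P_0,\dots,P_8$ of $\mathbb{R}^{16}$. We may assume that $P_0o=o$. Then the eigenspaces of $P_0$ are $\mathbb{R}o\oplus V$ and the horizontal space. The covector $\zeta$ corresponds to the skew-symmetric $(9\times9)$-matrix with entries $A_{ij}=(P_iP_jo,\zeta)$, on which $Spin(9)$ acts through conjugation by $SO(9)$. For $i,j\geq1$,
$$
A_{0j}=-(P_jo,u),\qquad A_{ij}=(P_jo,P_iv).
$$
The vectors $P_jo$, $1\leq j\leq8$, form an orthonormal basis of the horizontal space, and so do the vectors $P_jv/m$ if $v\neq0$. Therefore
$$
A=\begin{pmatrix}0&-b^T\\ b&mI\end{pmatrix},
$$
where $|b|=|u|$ and $I$ is an orthogonal complex structure on $\mathbb{R}^8$. By continuity we may assume that $b\neq0$. The span of the first basis vector, $b$ and $Ib$ is invariant, and the eigenvalues of $A$ on it are $0,\pm\mathbf ir$. On its six-dimensional orthogonal complement, $A=mI$.
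\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
By Theorem \ref{local}, the space is $\delta$-homogeneous with respect to a compact connected Lie group, and its action is one of those in Table 1. Since criterion (\ref{union}) involves only $\mf g$, $\mf h$ and $D$, it is the same for a sphere and for the corresponding real projective space.

In line 1 the sets $D_X$ are round balls centered at $0$. Indeed, either $H$ is transitive on the unit sphere of $T_oM$, or $G=SU(2)$ and $D_X=C(X)$.

In the other lines, write $X\in\mf t_+$ as $(x_0,\dots,x_n)$ with $x_0\geq\dots\geq x_n$, and use Proposition \ref{spectra}.

In lines 2 and 3,
$$
\la X,\zeta^+\ra=Rr+\beta v_1,\qquad R=\tfrac12(x_0-x_n),\quad\beta=\tfrac12(x_0+x_n).
$$
For $U(n+1)$ the only restriction is $R\geq0$. For $SU(n+1)$ we need $\sum x_j=0$. The intermediate coordinates can be so chosen exactly when $x_0+nx_n\leq0\leq nx_0+x_n$, that is, when $|\beta|\leq\frac{n-1}{n+1}R$. Thus $D_X=RE+\beta\mathbf i$. A symmetric convex set contains this ball if and only if it contains the block $RE+|\beta|E_V$, and that block is a union of such balls.

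In lines 4 and 7 we have $x_n\geq0$ and
$$
\la X,\zeta^+\ra=Rr+\beta m,\qquad R=\tfrac12(x_0+x_1),\quad\beta=\tfrac12(x_0-x_1),
$$
so the possible pairs are those with $0\leq\beta\leq R$. In line 5 one adds a term $\gamma m$ with $\gamma\geq0$, and in line 8 a term $\gamma v_1$ with $\gamma\in\mathbb{R}$. In line 6 we have $x_0\geq\dots\geq x_3\geq0$, and the same formula holds with $R=x_0$ and $\beta=x_1+x_2+x_3\in[0,3R]$. So in lines 4--8 the sets $D_X$ are exactly the blocks. The description by blocks now follows from (\ref{union}).

Blocks depend linearly on their parameters, which range over a closed convex cone. Hence the closed convex hull of a bounded family of blocks is a union of blocks. In lines 2--7 our condition therefore says that $F^*=r\varphi(m/r)$, where $\varphi>0$ is the maximum of a compact family of functions $x\mapsto R+\beta x$ with $R\geq0$ and $0\leq\beta\leq\kappa R$. Such a function $\varphi$ is continuous, convex and nondecreasing. A member of the family attaining the maximum at $x=1$ gives
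$$
\varphi'(1)\leq\beta\leq\frac{\kappa}{1+\kappa}(R+\beta)=\frac{\kappa}{1+\kappa}\varphi(1).
$$
Conversely, the one-sided tangent lines $R+\beta x$ of a continuous convex nondecreasing function satisfy $0\leq\beta\leq\varphi'(1)$ and $R\geq\varphi(1)-\varphi'(1)$. Under (\ref{slope}) all of them have $R\geq0$ and $\beta\leq\kappa R$.
\end{proof}

\begin{remark}\label{riem}
For the Riemannian metrics of \cite{BN} we have
\begin{equation}\label{quadr}
(F^*)^2=r^2+\Bigl(\frac1t-1\Bigr)m^2+\Bigl(\frac1s-\frac1t\Bigr)v_1^2,
\end{equation}
where the last term is present only for $\mu_{t,s}$. The square root of this form is convex in $(r,m,v_1)$ exactly when $s\leq t\leq1$. The ratio of its derivatives with respect to $m$ and $r$ is then largest for $m=r$, where it equals $1/t-1$. So the condition $\beta\leq\kappa R$ becomes $t\geq1/(1+\kappa)$. This recovers the last column of Table 1.
\end{remark}

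\section{Normal homogeneous Finsler metrics}

A norm is a \textit{Minkowski norm} if outside $0$ its square is smooth and has positive definite Hessian. The dual of such a norm is again a Minkowski norm. We call a Finsler metric \textit{smooth} if it is given by Minkowski norms. Following \cite{XD}, it is \textit{$G$-normal in the Finsler sense} if $D$ is the projection of the unit ball of an $\Ad(G)$-invariant Minkowski norm on $\mf g$. Equivalently, $F^*$ is the restriction to $\mf p$ of such a norm. These metrics are smooth and $G$-$\delta$-homogeneous.

We first show that normality is a local condition on the moment cone, for any $G/H$. The gluing in the proof follows the idea of Ghomi's extension theorem for strictly convex submanifolds \cite{Gh}. Let $W$ be the Weyl group and $W_\lambda$ the stabilizer of $\lambda\in\mf t$.

\begin{prop}\label{jets}
The metric defined by a function $f$ from Theorem \ref{cone} is $G$-normal in the Finsler sense if and only if near every nonzero $\lambda\in\Delta$ there is a smooth $W_\lambda$-invariant function $h$ on $\mf t$ such that

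{\rm(a)} $h=f^2$ on $\Delta$ near $\lambda$;

{\rm(b)} $\Hess h(\lambda)$ is positive definite;

{\rm(c)} $\nabla h(\lambda)$ lies in the same open face of $\mf t_+$ as $\lambda$.
\end{prop}

\begin{proof}
If a smooth strictly convex function $h$ is invariant under the reflection in a root $\alpha$, then $\alpha(\nabla h(\eta))$ has the same sign as $\alpha(\eta)$. This proves the necessity. It also shows that (a)--(c) persist at the points of $\Delta$ close to $\lambda$. To prove the sufficiency, extend $f$ to $W\Delta$ by invariance.

1) \textit{There is a $W$-invariant function $h$, homogeneous of degree $2$ and defined near $W\Delta\setminus\{0\}$, which satisfies {\rm(a)--(c)} at all nonzero points of $\Delta$.} Each local function can be made homogeneous by replacing it with $\ell(\eta)^2h(\eta/\ell(\eta))$, where $\ell=dh_\lambda/dh_\lambda(\lambda)$. Indeed, for $\ell(y)=0$ and $\tau$ near $1$, the new function takes at $\tau\lambda+y$ the value $\tau^2h(\lambda)+\frac12\Hess h(y,y)+O(|y|^3)$, so (a)--(c) are preserved. Extend these functions by $W$-invariance, and put $h=\sum\chi_ih_i$, where $\{\chi_i\}$ is a finite invariant partition of unity, homogeneous of degree $0$.

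For a nonzero $\lambda\in\Delta$ let $L_\lambda$ be the span of $W_\lambda\Delta$. The differences $h_i-h_j$ vanish near $\lambda$ on the convex cones $w\Delta$, $w\in W_\lambda$, so their differentials at $\lambda$ vanish on $L_\lambda$. Hence at $\lambda$ we have $\nabla h=\sum\chi_i\nabla h_i$, and $\Hess h=\sum\chi_i\Hess h_i$ on $L_\lambda$. Thus (a) and (c) hold, and the Hessian is positive definite on $L_\lambda$.

Near $\lambda$ the set $W\Delta$ lies in $L_\lambda$. Let $\chi\geq0$ be a cutoff function of degree $0$, supported in a narrow cone around $\lambda$, with $\chi(\lambda)>0$. The function $\chi\dist(\cdot,L_\lambda)^2$ and its $W$-translates are nonnegative and vanish on $W\Delta$. So along $W\Delta$ they have zero gradients and nonnegative Hessians. Adding a large multiple of their sum to $h$, we achieve (b) near the ray of $\lambda$. By compactness, finitely many such additions suffice.

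2) Put $N_0=\sqrt h$. Let $S$ be the unit sphere of $\mf t$, and let $\Sigma=S\cap W\Delta$. We claim that
\begin{equation}\label{strict}
\la\nabla N_0(\lambda),\nu\ra<N_0(\nu)\quad\mbox{for distinct }\lambda,\nu\in\Sigma.
\end{equation}
We may assume that $\lambda\in\Delta$. Then $X=\nabla N_0(\lambda)$ lies in $\mf t_+$, and $\la X,\nu\ra\leq\la X,\nu^+\ra\leq N_0(\nu^+)$. By (b) and the convexity of $\Delta$, the second inequality is strict unless $\nu^+=\lambda$. In that case the first is strict unless $\nu=\lambda$, since $X$ and $\lambda$ have the same stabilizer by (c).

By continuity away from the diagonal, and by (b) near it, (\ref{strict}) remains true for distinct points of a compact neighborhood $O$ of $\Sigma$ in $S$.

3) Choose an open neighborhood $O'$ of $\Sigma$ whose closure lies in the interior of $O$. Let $N_1$ be the maximum of $0$ and of the linear forms $\la\nabla N_0(\lambda),\cdot\ra$, $\lambda\in O\setminus O'$. Then $N_1=N_0$ on $O\setminus O'$ and $N_1<N_0$ on $\Sigma$. Add $\eps|\cdot|$ to $N_1$, and approximate the result by a possibly nonsymmetric Minkowski norm $N_2$ (see \cite{Sch}). We can arrange that $N_2>N_0$ on $O\setminus O'$ and $N_2<N_0$ on $\Sigma$.

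Let $\Theta$ be the norm on $\mathbb{R}^2$ whose unit ball is the square $[-1,1]^2$ with its corners slightly and smoothly rounded. Put $N=\Theta(N_0,N_2)$ on the cone over $O$, and $N=N_2$ elsewhere. If the rounding is small enough, $N$ is smooth outside $0$ and equals $f$ on $W\Delta$. It is a possibly nonsymmetric Minkowski norm, because $\Theta$ is convex and its partial derivatives in the positive quadrant are nonnegative and not both zero. Averaging $N^2$ over $W$ and $\pm\Id$, we make it invariant and symmetric.

4) The function $\eta\mapsto N(\eta^+)$ on $\mf g$ extends $F^*$. It is smooth outside $0$, since smooth $W$-invariant functions are smooth functions of invariant polynomials \cite{Schw}, and these extend to $\mf g$ by Chevalley's theorem. For small $\eps>0$ the function $N^2-\eps|\cdot|^2$ is convex and $W$-invariant on $\mf t$. Its invariant extension to $\mf g$ is then a supremum of convex functions $\la X,\eta^+\ra+\mathrm{const}$ with $X\in\mf t_+$, so it is convex. Hence $N(\eta^+)$ is a Minkowski norm.
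\end{proof}

We return to lines 2--8 of Table 1. Let $F$ be smooth and $G$-$\delta$-homogeneous. By Proposition \ref{spectra}, we have linear coordinates $(r,m)$ on $\mf a$ in lines 4--7, $(r,m,v_1)$ in line 8, and $(r,v_1)$ in lines 2 and 3. In the last case $f$ is even in $v_1$, so it is enough to consider $v_1=m\geq0$. By Whitney's theorem on even functions, $f$ is a smooth function of $r$, $m^2$ (and $v_1$ in line 8) on $\Delta\setminus\{0\}$, up to the boundary. Moreover,
\begin{equation}\label{fr}
f_r>0.
\end{equation}
Indeed, $(F^*)^2$ is even in $u$ and has positive definite Hessian. Its first derivative with respect to $|u|$ is $2ff_r|u|/r$, and its second derivative at $u=0$ is $2ff_r/r$. For finite $\kappa$ put $\partial=\kappa\,\partial/\partial r-\partial/\partial m$.

\begin{theorem}\label{normal}
A smooth $G$-$\delta$-homogeneous Finsler metric in lines 2--8 of Table~1 is $G$-normal in the Finsler sense if and only if $\Hess f^2$ is positive definite at all nonzero points of $\Delta$ and the following additional condition holds.

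1) For $U(n+1)$: no condition.

2) For $Sp(n+1)Sp(1)$: $f_m>f_r$ for $m=r$.

3) For $SU(n+1)$, $n\geq3$, and $Spin(9)$: $\partial f=0$ for $m=r$.

4) For $SU(3)$, and for $Sp(n+1)$ in lines 4 and 7: $\partial^{2j+1}f=0$ for $m=r$ and all $j\geq0$.

5) For $Sp(n+1)U(1)$: the condition in 4), and $0<f_m<f_r$ for $0<m<r$.
\end{theorem}

\begin{proof}
The condition on the Hessian is clearly necessary, so we assume it. We examine (a)--(c) of Proposition \ref{jets} at each nonzero $\lambda\in\Delta$. Let $\mf t^\lambda$ be the fixed subspace of $W_\lambda$, and write $\eta=\eta_0+\eta_1$ with $\eta_0\in\mf t^\lambda$ and $\eta_1\perp\mf t^\lambda$. There are three cases.

\textit{Case I: $0<m<r$, or $m=0$ in lines 2 and 3.} Here $\mf a\subset\mf t^\lambda$. Condition (c) requires $df_\lambda$ to be the restriction of $\la X,\cdot\ra$ for some $X$ in the open face of $\lambda$. This is also sufficient: with $P$ the orthogonal projection to $\mf a$, take
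$$
h(\eta)=f^2(P\eta)+2f(\lambda)\la X,\eta-P\eta\ra+|\eta-P\eta|^2.
$$
By the formulas of Section \ref{sph} and (\ref{fr}), such an $X$ always exists in line 3. It exists exactly when $|f_m|<\kappa f_r$ in line 2, when $f_m>0$ in line 5, and when $0<f_m<\kappa f_r$ in the other lines. In line 8 this is the second condition in 5).

In lines 2--7 we have $\varphi'(0)=0$ and $\varphi''>0$. So the ratio $f_m/f_r=\varphi'/(\varphi-x\varphi')$ increases strictly from $0$ as $x=m/r$ goes from $0$ to $1$. Under 3) or 4) its final value is $\kappa$. Hence the required inequalities follow from the conditions of the theorem.

\textit{Case II: $m=r$ in lines 3 and 5.} Here $\mf t^\lambda$ consists of the vectors $(x,y,\dots,y)$, respectively $(x,0,\dots,0;y)$, and $\mf a$ projects isomorphically onto it. So $\mf a$ is the graph of a linear map $L:\mf t^\lambda\to(\mf t^\lambda)^\perp$ with $L\lambda=0$. For small $\eps>0$ the function
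$$
h(\eta)=f^2(\eta_0+L\eta_0)+\eps\bigl(|\eta_1|^2-|L\eta_0|^2\bigr)
$$
satisfies (a) and (b). The gradient at $\lambda$ of any invariant extension of $f$ is the unique vector in $\mf t^\lambda$ inducing $df_\lambda$ on $\mf a$. In line 3 it has $x-y=2f_r>0$, so (c) holds. In line 5 it has $x=2f_r$ and $y=f_m-f_r$, so (c) is equivalent to 2).

\textit{Case III: $m=0$ in lines 4--8, or $m=r$ in lines 2, 4, 6, 7, 8.} By Proposition~\ref{spectra}, $\mf a=\mf t^\lambda\oplus\mathbb{R}e$ with $e\perp\mf t^\lambda$. Write the points of $\mf a$ as $\eta_0+be$.

For $m=0$ we may take $b=m$, and $f$ is even in $b$. For $m=r$ the derivative along $e$ is proportional to $\partial$, and we may take
$$
e=(0,1,\dots,1,1-n),\qquad e=(3,-1,-1,-1),\qquad e=(0,1,0,\dots,0)
$$
in line 2, line 6, and lines 4, 7, 8 respectively. A smooth invariant function has zero derivative along $e$ at the points of $\mf t^\lambda$. For the groups in 4) and 5) we have $-e\in W_\lambda e$, so such a function is even in $b$. This proves the necessity of the conditions at $m=r$ in 3)--5). For the groups in 3), the invariant cubic $p(\eta_1)$, equal to the sum of the cubes of the coordinates of $\eta_1$, does not vanish at $e$.

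Conversely, under these conditions we can write near $\lambda$
$$
f^2=h_1(\eta_0,b^2)+b^3h_2(\eta_0,b^2)
$$
with smooth $h_1$ and $h_2$, where $h_2=0$ except at $m=r$ for the groups in 3). For those groups, split a smooth extension of $f^2$ into its even and odd parts. In 4) and 5), the even reflection of $f^2$ is smooth outside $0$, up to the boundary, on the convex cone obtained by doubling $\Delta$. So by Whitney's extension theorem it has a smooth even extension near $\lambda$. Now put
$$
h(\eta)=h_1\Bigl(\eta_0,\frac{|\eta_1|^2}{|e|^2}\Bigr)+\frac{p(\eta_1)}{p(e)}\,h_2\Bigl(\eta_0,\frac{|\eta_1|^2}{|e|^2}\Bigr),
$$
omitting the second term when $h_2=0$. This function is $W_\lambda$-invariant and satisfies (a). Its Hessian at $\lambda$ is block diagonal. It agrees with that of $f^2$ on $\mf a$ and is scalar on $(\mf t^\lambda)^\perp$, so (b) holds. Modulo the center of $\mf g$, the face of $\lambda$ is a ray, and (\ref{fr}) says that $\nabla h(\lambda)\in\mf t^\lambda$ points along this ray. This gives (c).
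\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
For $\xi_t$ with $0<t<1$ the form (\ref{quadr}) is positive definite. So the first assertion follows from Theorem \ref{normal}.

The connected isometry groups of $\mu_t$, $\mu_{t,s}$, $\nu_t$, $\psi_t$ in the stated ranges are those of lines 5, 8, 7, 6 respectively, as one sees from the inclusions between the groups of Table~1 (see \cite{Zil}). Their connected transitive subgroups contain $Sp(n+1)$, respectively $Spin(9)$, and so belong to lines 4--8.

Suppose that one of these metrics is a quotient of a strictly convex bi-invariant Finsler metric. The dual of a strictly convex norm is differentiable outside $0$. Restricting it to the annihilator of the kernel of the action, we extend $F^*$ to an invariant norm on $\mf g$, differentiable outside $0$, for some $G$ in lines 4--8. At a point $\lambda\in\Delta$ with $m=r>0$, the gradient of this norm lies in $\mf t_+\cap\mf t^\lambda$. By Cases II and III above, $f_m\geq f_r$ in line 5, and $f_m=\kappa f_r$ in the other lines. But $f_m/f_r=1/t-1$ there, by (\ref{quadr}). This forces $t=1/4$ in line 6 and $t\leq1/2$ in the other lines, a contradiction.
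\end{proof}

\section*{The conclusion}

In each of lines 2--8 of Table 1 the $\delta$-homogeneous inner metrics form an infinite-dimensional family. In lines 2--7 the two ends of the Riemannian intervals found in \cite{BN} come from different conditions of Theorem \ref{cone}. The bound $t\leq1$ expresses the convexity of $f$, and the bound $t\geq1/(1+\kappa)$ expresses its monotonicity.

Theorems \ref{local} and \ref{cone} and Proposition \ref{jets} use no classification of homogeneous spaces. To make them as explicit as Theorems \ref{spheres} and \ref{normal} for another space $G/H$, one needs the map $\zeta\mapsto\zeta^+$ on $\mf h^\perp$, which we have computed only for spheres and projective spaces. The assumption that the metric is inner has been kept throughout, and we make no claim about other $\delta$-homogeneous distance functions.

\end{document}
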